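\documentclass[12pt]{article}

\usepackage{amsfonts, amsthm, amsmath, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{generic}{Genericity Condition}
\newtheorem*{marr}{Marr Conjecture}

\begin{document}

\title{A Short Proof of the Allen--Kon Theorem\\ on Zeros of Wavelet Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether the zeros of a wavelet transform identify the underlying function is a question
that goes back to Marr's theory of vision. Allen and Kon showed that, for a generic
wavelet and an exponentially decaying function, the zeros at an unbounded sequence of
scales do so up to a constant factor. We give a short proof of their theorem. Instead of
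recovering all the moments recursively, we cancel a single moment in a linear combination
of two candidates and apply the intermediate value theorem. The argument covers
distributions, and needs only an inclusion between the zero sets.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $\psi$ be a smooth function on $\R^d$, and put $\psi_\sigma(x)=\sigma^{-d}\psi(x/\sigma)$
for $\sigma>0$. Up to normalization, $f*\psi_\sigma$ is the wavelet transform of $f$ at
scale $\sigma$. We are concerned with how much of $f$ is retained by the zeros of this
transform. The problem has been considered from several directions:
\begin{itemize}
\item In wavelet analysis, one would like to represent a signal by its multiscale edges
\cite{Mallat,Meyer}.
\item In the theory of vision, $\psi$ is the Ricker wavelet $M=\Delta G$, where
$G(x)=(2\pi)^{-d/2}e^{-|x|^2/2}$, and the zeros model the edges seen in a blurred image
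\cite{Marr}.
\item For the heat equation, $f*M_\sigma$ is a multiple of the solution at time
$\sigma^2$ with initial value $\Delta f$, so the data are nodal sets \cite{Hummel}.
\end{itemize}
The version arising in vision can be put as follows.

\begin{marr}
If two functions decay fast enough, and their Ricker transforms have the same zeros along
a sequence of scales $\sigma_j\to\infty$, then they are proportional.
\end{marr}

Partial results appear in \cite{Yuille,CSO}, and periodic examples of Meyer \cite{Meyer}
show that some decay must be assumed. Allen and Kon \cite{AK} proved a uniqueness theorem
for general wavelets in every dimension, and deduced the conjecture for $d=1$. Theirs is
the only proof of that theorem known to us, and our purpose is to give a simpler one.

\subsection{Results on unique determination}

As in \cite{AK}, the wavelet belongs to the space $\cP$ of smooth functions whose
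derivatives all grow subexponentially, and the unknown belongs to a space $\cP_\gamma'$ of
exponentially decaying distributions. Both spaces are defined in Section \ref{spaces}.
Wavelets and unknowns are real-valued.

A \emph{regular zero} of a continuous function is a point such that the function takes
both signs in each of its neighborhoods. A \emph{homogeneous operator} is an operator
$\sum_{|\alpha|=n}C_\alpha\partial^\alpha$, where $n\geq0$ and the $C_\alpha$ are real
constants, not all zero. In these terms the hypothesis of \cite{AK} on $\psi$ reads:

\begin{generic}
Whenever $D$ and $D'$ are non-proportional homogeneous operators, of equal or different
orders, $D\psi$ has a regular zero at which $D'\psi$ does not vanish.
\end{generic}

\begin{theorem}
\label{main}
Let $\psi\in\cP$ satisfy the genericity condition, let $f,g\in\cP_\gamma'$ for some
$\gamma>0$, and let $\sigma_j$ be positive scales tending to infinity. Suppose that, for
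each $j$, every zero of $f*\psi_{\sigma_j}$ is a zero of $g*\psi_{\sigma_j}$. Then $g=cf$
for some $c\in\R$. If the two zero sets are equal for each $j$, then $c$ can be taken
nonzero.
\end{theorem}

Theorem 1 of \cite{AK} is the case in which the zero sets are equal and $f$ and $g$ also
lie in $L^1(\R^d)$. The spaces $\cP_\gamma'$ increase as $\gamma$ decreases, so nothing is
lost by using the same $\gamma$ for $f$ and $g$. As in \cite{AK}, the Ricker wavelet gives:

\begin{corollary}[Marr conjecture in one dimension]
\label{cor:marr}
For $d=1$, the conclusions of Theorem \ref{main} hold with $\psi=M$.
\end{corollary}

\subsection{Results on moment expansions}

The proof in \cite{AK} has four stages. It first shows, by a subsequence argument on
seminorms, that the moment expansion of Estrada and Kanwal \cite{Estrada} holds to all
orders locally uniformly. It then forms a limiting zero set and substitutes convergent
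sequences of zeros into the expansion. The resulting recursion is shown by induction to
determine every moment. Finally, the Fourier transform recovers $f$ from its moments.

We keep the last stage and the leading term of the first (Lemma \ref{leading}). The
leading term comes directly from Taylor's theorem, because the rescaled transform is a
smooth function of $1/\sigma$, even at $1/\sigma=0$. The two middle stages are not needed.
A common zero of the transforms of $f$ and $g$ is also a zero for $g-cf$, and $c$ can be
chosen so that the leading terms for $f$ and for $g-cf$ are not proportional unless
$g=cf$. One use of the genericity condition then finishes the proof. What we give up is
the procedure for computing the moments from the zeros that the recursion in \cite{AK}
provides.

The rescaling $x=\sigma w$, the leading term, the persistence of sign changes, and the use
of the Fourier transform are all taken from \cite{AK}; for the heat kernel, leading terms
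of this kind also appear in \cite{DZ}. Taking linear combinations to make lowest-order
terms independent is a familiar device, used for example by de Boor and Ron \cite{BR}.
Our contribution is to use it in place of the recursion. The proof of Theorem \ref{main}
occupies Sections \ref{moment} and \ref{general}, and relies on no result from these works.

\section{Moment Expansion}
\label{moment}

\subsection{Distributions of exponential decay}
\label{spaces}

For $\gamma>0$, the space $\cP_\gamma$ consists of the smooth functions $\phi$ on $\R^d$
such that $e^{-\gamma|y|}\partial^\alpha\phi(y)\to0$ as $|y|\to\infty$, for every
multiindex $\alpha$. It carries the seminorms
\[
\|\phi\|_{\gamma,\alpha}=\sup_{y\in\R^d} e^{-\gamma|y|}\,|\partial^\alpha\phi(y)|.
\]
Its continuous dual is $\cP_\gamma'$, and $\cP=\bigcap_{\gamma>0}\cP_\gamma$. Smooth
cutoffs show that $C_c^\infty$ is dense in $\cP_\gamma$, so the elements of $\cP_\gamma'$
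are distributions. The moments and the transform of $h\in\cP_\gamma'$ are
\[
\mu_\alpha(h)=\langle h(y),y^\alpha\rangle,\qquad
h*\psi_\sigma(x)=\langle h(y),\psi_\sigma(x-y)\rangle .
\]
Brackets are extended linearly to complex test functions. They can be differentiated with
respect to parameters in the usual way (compare \cite[Theorem 2.1.3]{Hormander}):

\begin{lemma}
\label{diff}
Let $h\in\cP_\gamma'$, and let $\Phi(s,y)$ be smooth for $s$ in an open subset of $\R^k$
and $y\in\R^d$. Suppose that $\Phi$ and each of its partial derivatives are
$O(e^{\gamma|y|/2})$, locally uniformly in $s$. Then $\langle h,\Phi(s,\cdot)\rangle$ is
smooth in $s$, and its derivatives may be taken inside the bracket.
\end{lemma}

\begin{proof}
Taylor's theorem in $s$, applied to $\partial_y^\alpha\Phi$, gives
\[
\big\|\Phi(s+\epsilon,\cdot)-\Phi(s,\cdot)-\epsilon\cdot\nabla_s\Phi(s,\cdot)
\big\|_{\gamma,\alpha}=O(|\epsilon|^2)\qquad(\epsilon\to0)
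\]
for each $\alpha$. Since $h$ is bounded by a finite sum of multiples of these seminorms,
the bracket is differentiable with gradient $\langle h,\nabla_s\Phi(s,\cdot)\rangle$. The
components of $\nabla_s\Phi$ satisfy the same hypothesis as $\Phi$, so we may iterate.
\end{proof}

\subsection{The leading term}

\begin{lemma}
\label{leading}
Let $h\in\cP_\gamma'$ be nonzero, and let $\psi\in\cP$.
\begin{enumerate}
\item[(a)] Some moment of $h$ is nonzero.
\item[(b)] Let $n$ be the least order of a nonzero moment, and define the homogeneous
operator
\[
D_h=(-1)^n\sum_{|\alpha|=n}\frac{\mu_\alpha(h)}{\alpha!}\,\partial^\alpha .
\]
Then $\sigma^{n+d}\,(h*\psi_\sigma)(\sigma w)\to D_h\psi(w)$ as $\sigma\to\infty$,
uniformly for $w$ in compact sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{diff}, $\hat h(z)=\langle h(y),e^{-iz\cdot y}\rangle$ is smooth and
satisfies the Cauchy--Riemann equations on the tube
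$\{z\in\C^d:|\operatorname{Im}z|<\gamma/4\}$, and
$\partial^\alpha\hat h(0)=(-i)^{|\alpha|}\mu_\alpha(h)$. If all moments vanished, the
holomorphic function $\hat h$ would vanish identically. Any $\phi\in C_c^\infty$ can be
written as $\int_{\R^d} a(\xi)e^{-i\xi\cdot y}\,d\xi$ with $a$ a Schwartz function, and
this integral converges in $\cP_\gamma$ because
$\|e^{-i\xi\cdot y}\|_{\gamma,\alpha}\leq|\xi|^{|\alpha|}$. We would therefore have
$\langle h,\phi\rangle=\int a\,\hat h=0$ for all such $\phi$, contrary to $h\neq0$.

(b) For $(t,w)\in\R\times\R^d$ put
\[
U(t,w)=\langle h(y),\psi(w-ty)\rangle,
\quad\text{so that}\quad
\sigma^d\,(h*\psi_\sigma)(\sigma w)=U(1/\sigma,w).
\]
Each partial derivative of $\psi(w-ty)$ is a finite sum of terms
$p(t,y)\,(\partial^\beta\psi)(w-ty)$ with $p$ a polynomial. Since $\psi\in\cP$, these are
$O(e^{\gamma|y|/2})$ uniformly for bounded $(t,w)$. By Lemma \ref{diff}, $U$ is smooth on
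$\R\times\R^d$, and the chain rule gives
\[
\frac{1}{k!}\,\partial_t^kU(0,w)
=(-1)^k\sum_{|\alpha|=k}\frac{\mu_\alpha(h)}{\alpha!}\,\partial^\alpha\psi(w).
\]
This is zero for $k<n$ and equals $D_h\psi(w)$ for $k=n$. As $\partial_t^{n+1}U$ is
bounded on compact sets, Taylor's theorem yields $U(t,w)=t^nD_h\psi(w)+O(|t|^{n+1})$ as
$t\to0$, locally uniformly in $w$. Now take $t=1/\sigma$.
\end{proof}

The smoothness of $U$ shows in particular that each $h*\psi_\sigma$ is continuous.

\section{Proof of Unique Determination}

\subsection{General wavelets}
\label{general}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $f\neq0$. Choose $\alpha$ of least order with $\mu_\alpha(f)\neq0$, and set
\[
c=\mu_\alpha(g)/\mu_\alpha(f),\qquad h=g-cf .
\]
Assume for contradiction that $h\neq0$. Since $\mu_\alpha(h)=0$, the term
$\partial^\alpha$ occurs in $D_f$ but not in $D_h$, so these operators are not
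proportional. By the genericity condition, $D_f\psi$ has a regular zero at which
$D_h\psi\neq0$. A small closed ball $B$ about this point contains no zero of $D_h\psi$,
and contains points $a,b$ with $D_f\psi(a)<0<D_f\psi(b)$.

Apply Lemma \ref{leading}(b) to $h$ and to $f$. For $\sigma=\sigma_j$ with $j$ large,
$h*\psi_\sigma$ has no zero in $\sigma B$, whereas
\[
f*\psi_\sigma(\sigma a)<0<f*\psi_\sigma(\sigma b).
\]
By the intermediate value theorem, $f*\psi_\sigma$ vanishes at some point of $\sigma B$.
By hypothesis so does $g*\psi_\sigma$, and hence so does $h*\psi_\sigma$. This is a
contradiction, so $g=cf$.

If $f=0$, then every $g*\psi_{\sigma_j}$ vanishes identically. Were $g$ nonzero, Lemma
\ref{leading}(b) would give $D_g\psi\equiv0$, which the genericity condition forbids (take
$D'=D_g$ and $D$ of another order). So $g=0$. Finally, if the zero sets are equal, we may
exchange $f$ and $g$. Each is then a multiple of the other, so $c$ can be taken nonzero.
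\end{proof}

We add two comments on the hypotheses; neither is used in the proof. First, the genericity
condition tells derivatives of $\psi$ apart by the operators that produce them, as does
the proof in \cite{AK}. Telling them apart only as functions would admit $\psi(x)=\sin x$,
for which the theorem is false. Indeed, for $\sigma\geq1$, every nonzero, even,
nonnegative $f\in L^1(\R)$ supported in $[-1,1]$ has a transform that is a positive
multiple of $\sin(x/\sigma)$.

Second, working with brackets is necessary even for $f\in\cP_\gamma'\cap L^1$, since the
decay may be due to oscillation. Take $f(x)=\sin(e^x)/(1+x^2)$. Integrating by parts, with
$\sin(e^x)=e^{-x}(1-\cos e^x)'$ and $0\leq e^{-x}(1-\cos e^x)\leq2e^{-|x|}$, shows that
$f\in\cP_\gamma'$ for $\gamma<1$. Yet $\int|xf(x)|\,dx=\infty$. The Fourier step in
\cite[Section 3.1]{AK} uses the integrability of $|xf(x)|e^{\lambda|x|}$ for
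$\lambda<\gamma$; Lemma \ref{leading}(a) does not, and so covers such functions as well.

\subsection{Ricker wavelets and the Marr conjecture}

For completeness we check the genericity condition for $M$ when $d=1$, following
\cite[Section 3.2]{AK}. The monic Hermite polynomials are defined by
$G^{(n)}=(-1)^nH_nG$. It is classical that $H_n$ has $n$ simple real roots, none of them
shared with $H_{n+1}$. We also use a theorem of Schur \cite{Schur1,Schur2}: for $m\geq3$,
the polynomial $H_m(x)$ is irreducible over $\mathbb{Q}$ if $m$ is even, and $H_m(x)/x$ is
irreducible over $\mathbb{Q}$ if $m$ is odd.

\begin{proof}[Proof of Corollary \ref{cor:marr}]
We have $M\in\cP$ and $M^{(k)}=(-1)^kH_{k+2}G$, and simple roots are regular zeros. So it
suffices to show that, for distinct $n,m\geq2$, some root of $H_n$ is not a root of $H_m$.
For $m<n$ this follows by counting roots, and for $m=n+1$ no root is shared. For
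$m\geq n+2$, every nonzero root of $H_m$ has degree at least $m-1>n$ over $\mathbb{Q}$,
and so is not a root of $H_n$. Since $H_n$ has a nonzero root, the claim follows.
\end{proof}

\end{document}
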